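\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mN}{\mathbb N}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ot}{\otimes}
\newcommand{\veps}{\varepsilon}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\wt}{\operatorname{wt}}
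\newcommand{\hght}{\operatorname{ht}}

\title[RoCK blocks of Ariki--Koike algebras]{RoCK blocks of Ariki--Koike algebras and cyclotomic wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 17B67}

\begin{document}

\begin{abstract}
We extend the wreath product description of RoCK blocks, due to Chuang--Kessar and Evseev in level one, to Ariki--Koike algebras of arbitrary level over an arbitrary field. A natural idempotent truncation of a RoCK block of level $\ell$ is shown to be a cyclotomic wreath product of the zigzag algebra over the underlying core block. The cyclotomic polynomial has degree $\ell$ and explicit coefficients in the centre of the core block; because of these coefficients, the expected tensor product decomposition fails in general. We also prove that the whole block is filtered by ideals whose layers are governed by wreath products of the same kind, and that induction and restriction between RoCK blocks satisfy the categorical Heisenberg relation of level $\ell$.
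\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}\label{subsec:main}
Fix a field $\kk$ and an integer $e\ge 2$, and put $I=\mZ/e\mZ$ and $J=\{1,\ldots,e-1\}\subset I$. Let $\mathfrak g$ be the Kac--Moody algebra of type $A^{(1)}_{e-1}$, with simple roots $\alpha_i$ ($i\in I$), null root $\delta=\sum_i\alpha_i$ and normalised invariant form $(\cdot,\cdot)$. We also fix a dominant integral weight $\Lambda$ of level $\ell=(\Lambda,\delta)\ge1$ and write $V$ for the irreducible $\mathfrak g$-module of highest weight $\Lambda$.

To each $\beta\in Q_+=\sum_i\mN\alpha_i$ is attached a cyclotomic Khovanov--Lauda--Rouquier (KLR) algebra $R^\Lambda_\beta$ over $\kk$, which is non-zero exactly when $\Lambda-\beta$ is a weight of $V$. If $\kk$ contains a parameter of quantum characteristic $e$, these algebras are the blocks of the corresponding Ariki--Koike algebras or of their degenerate versions~\cite{BK}. Blocks whose weights are conjugate under the Weyl group are derived equivalent~\cite{CR,KK}. One would therefore like to understand one convenient block in each orbit.

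For $\ell=1$ the convenient blocks are the RoCK blocks. Chuang and Kessar~\cite{CK} showed that a RoCK block of a symmetric group with abelian defect is Morita equivalent to a wreath product. Evseev~\cite{Ev} proved Turner's conjecture~\cite{Tu} that, without any restriction on the defect, this wreath product is Morita equivalent to an idempotent truncation of the block. The whole block was then identified by Evseev and Kleshchev~\cite{EK}. RoCK blocks of higher level were introduced by Lyle~\cite{Ly1} and Webster~\cite{We}. We solve the problem of finding the analogue of the theorems of Chuang--Kessar and Evseev for these blocks.

\begin{defi}\label{def:rock}
An element $\beta\in Q_+$ is \emph{RoCK} if $\Lambda-\beta$ is a weight of $V$ and $\Lambda-\beta+k\delta-\alpha$ is not a weight of $V$ whenever $k\ge1$ and $\alpha$ is a positive root in the span of $\{\alpha_j\mid j\in J\}$.
\end{defi}

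Every block is derived equivalent to a RoCK block (Lemma~\ref{lem:exist}). Let $\beta$ be RoCK. There is a unique way to write $\beta=\omega+d\delta$ with $d\ge 0$ so that $\Lambda-\omega$ is a weight of $V$ and $\Lambda-\omega+\delta$ is not. Set
\[
A_m=R^\Lambda_{\omega+m\delta}\qquad(0\le m\le d).
\]
Thus $A_d$ is the block under study and $A_0$ is a core block in the sense of Fayers~\cite{Fa}. In level one $A_0$ is a matrix algebra, but in general it is not semisimple. For $j\in J$, consider the word
\[
\bl^j=(0,1,\ldots,j-1,\,e-1,e-2,\ldots,j+1,\,j)\in I^e.
\]
Let $f_r\in A_m$ be the sum of the KLR idempotents $e(\bi)$ over all words $\bi$ that end in $\bl^{j_1}\cdots\bl^{j_r}$ for some $j_1,\ldots,j_r\in J$. We have $f_0=1$, $f_rf_{r+1}=f_{r+1}$, and $f_r=0$ for $r>m$.

Let $Z$ be the \emph{zigzag algebra}. It has a homogeneous basis consisting of orthogonal idempotents $\veps_j$ ($j\in J$) with sum $1$, elements $a_{jk}=\veps_ja_{jk}\veps_k$ of degree $1$ ($j,k\in J$, $|j-k|=1$) and elements $c\veps_j$, where $c$ is central of degree $2$. The only non-zero products of basis elements of positive degree are
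\[
a_{j,j\pm1}\,a_{j\pm1,j}=\pm c\veps_j .
\]
Hence $\dim Z=4e-6$. The linear form that takes the value $(-1)^j$ on $c\veps_j$ and vanishes in degrees $0$ and $1$ is symmetrising. Let $\Delta=\sum_b b\ot b^\vee\in Z\ot Z$, where $\{b\}$ and $\{b^\vee\}$ are dual bases for this form.

Let $z$ be a central indeterminate of degree $2$. The \emph{affine zigzag algebra} $H_r$ of Kleshchev and Muth~\cite{KM} is generated by $Z[z]^{\ot r}$ and elements $s_1,\ldots,s_{r-1}$ of degree $0$. The $s_t$ and $Z^{\ot r}$ satisfy the relations of the wreath product $Z\wr\fS_r$, and
\begin{equation}\label{eq:affrel}
z_ts_t-s_tz_{t+1}=\Delta_{t,t+1},\qquad z_us_t=s_tz_u\quad(u\ne t,t+1).
\end{equation}
Here the subscripts on $z$ and $\Delta$ indicate tensor positions. Multiplication $Z[z]^{\ot r}\ot\kk\fS_r\to H_r$ is bijective, and $H_1=Z[z]$.

For $j\in J$ and $k\ge0$, define a central element of $A_m$ of degree $2k$ by
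\begin{equation}\label{eq:pi}
\pi_{j,k}=\delta_{k,0}(\Lambda,\alpha_j)-\sum_{\bi}\sum_{t}(\alpha_j,\alpha_{i_t})\,y_t^k\,e(\bi),
\end{equation}
where $y_t^0=1$. In particular, $\pi_{j,0}$ is the scalar $(\Lambda-\omega,\alpha_j)$. If $A$ is a graded quotient of $A_m$, we put
\begin{equation}\label{eq:chi}
\chi=z^\ell+\sum_{j\in J}\sum_{k=0}^{\ell-1}\pi_{j,k}\ot c\veps_j\,z^{\ell-1-k}\in A\ot Z[z].
\end{equation}
The \emph{cyclotomic wreath product} $W_r(A)$ is the quotient of $A\ot H_r$ by the ideal generated by $\chi_1$, the copy of $\chi$ in the first tensor position of $Z[z]^{\ot r}$. We set $W_0(A)=A$. Finally, let $e_{\omega,d\delta}\in A_d$ be the sum of all $e(\bi)$ such that $\bi$ begins with a word of weight $\omega$, and call $C=e_{\omega,d\delta}A_de_{\omega,d\delta}$ the \emph{core truncation} of $A_d$.

\begin{thm}\label{thm:main1}
Let $A_d$ be a RoCK block of level $\ell$. There is an isomorphism of graded algebras
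\[
f_dA_df_d\cong W_d(A_0),
\]
and this algebra is a free $A_0$-module of rank $d!\,(\ell\dim Z)^d$. If $\Char\kk=0$ or $\Char \kk>d$, then the core truncation $C$ is graded Morita equivalent to $W_d(A_0)$.
\end{thm}

For $\ell=1$, the relation $\chi_1=0$ eliminates the variables $z_t$, and one recovers Evseev's algebra $A_0\ot(Z\wr\fS_d)$. For $\ell>1$, a natural guess would be $A_0\ot H_d/(z_1^\ell)$. Examples~\ref{ex:1} and~\ref{ex:2} show that this guess is false, even up to Morita equivalence.

In higher level $f_d$ may annihilate simple modules even in characteristic $0$. To account for these modules, we define the \emph{vacuum algebras}
\[
\Omega_m=A_m/A_mf_1A_m\qquad(0\le m\le d),
\]
so that $\Omega_0=A_0$. The ideals $A_df_rA_d$ form a decreasing filtration of $A_d$. Each simple $A_d$-module belongs to exactly one layer of this filtration, namely the one indexed by the largest $r$ such that $f_r$ does not annihilate it. The next result describes all the layers. Its case $m=0$ is the first assertion of Theorem~\ref{thm:main1}.

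\begin{thm}\label{thm:main2}
If $m,r\ge0$ and $m+r\le d$, then there is an isomorphism of graded algebras
\[
f_r\big(A_{m+r}/A_{m+r}f_{r+1}A_{m+r}\big)f_r\cong W_r(\Omega_m).
\]
This algebra is a free $\Omega_m$-module with basis $\{z_1^{a_1}\cdots z_r^{a_r}\,x\,g\}$, where $0\le a_t<\ell$, $g\in\fS_r$ and $x$ runs through a basis of $Z^{\ot r}$.
\end{thm}

Our third result involves no passage to a quotient. We will construct homomorphisms $A_m\ot H_r\to f_rA_{m+r}f_r$. Let $s\in f_2A_{m+1}f_2$ be the image of $s_1\in H_2$, and let $Z[z]_{<\ell}$ be the space of polynomials of degree less than $\ell$ in $z$.

\begin{thm}\label{thm:main3}
If $0\le m<d$, then the map
\begin{align*}
\Phi\colon\big(A_mf_1\ot_{A_{m-1}}f_1A_m\big)\oplus\big(A_m\ot Z[z]_{<\ell}\big)&\longrightarrow f_1A_{m+1}f_1,\\
(a\ot a',\ x)&\longmapsto asa'+x
\end{align*}
is an isomorphism of graded $(A_m,A_m)$-bimodules. (The first summand is zero if $m=0$.)
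\end{thm}

Invertibility of $\Phi$ is the relation by which Savage~\cite{Sa2} defines the Frobenius Heisenberg category of $Z$ of level $\ell$; this category generalises that of Cautis and Licata~\cite{CL}. Thus the Kac--Moody action on blocks of Ariki--Koike algebras gives rise to the categorical Heisenberg relations, for as long as the blocks involved are RoCK.

We now discuss earlier work in higher level. Lyle~\cite{Ly2} computed the decomposition numbers of RoCK blocks for multipartitions with a common multicore, in characteristic zero or large enough. Muth, Nicewicz, Speyer and Sutton~\cite{MNSS} characterised RoCK blocks by cuspidal tilings, and they introduced core truncations and the associated skew cyclotomic KLR algebras. Munasinghe and Webster~\cite{MW} modelled Scopes classes of blocks by steadied quotients of KLR algebras. The Scopes classes themselves are studied in~\cite{We,CT,LQ}. The idea that cyclotomic quotients of affine zigzag algebras should appear in this setting is not ours (cf.~\cite{MNSS,DKM}), and cyclotomic quotients of affine wreath product algebras were studied in general by Savage~\cite{Sa1}. As far as we know, the three theorems above and the polynomial~\eqref{eq:chi} are new for every $\ell>1$.

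The plan of the proof comes from~\cite{Ev}. Intertwiners of the kind constructed by Kang, Kashiwara and Kim~\cite{KKK} give a homomorphism from an algebra of wreath product type to a truncation of the block. The RoCK condition makes this homomorphism surjective, and a dimension count determines its kernel. Two further ingredients are needed in higher level. We count dimensions using the Heisenberg subalgebra of $\mathfrak g$, and we find $\chi$ by evaluating a trace as an iterated residue.

We do not determine the algebras $\Omega_m$ for $m>0$, apart from the number of their simple modules. Nor do we give a presentation of the whole of $A_d$. If $0<\Char\kk\le d$, the core truncation $C$ is described only as the reduction of an explicit lattice (Proposition~\ref{prop:integral}).

\subsection{Outline of the paper}
The Lie-theoretic consequences of Definition~\ref{def:rock} are collected in Section~\ref{sec:rock}. Section~\ref{sec:klr} states the results on KLR algebras that we quote and sketches the argument. The three theorems are proved in Sections~\ref{sec:surj}--\ref{sec:end}. Section~\ref{sec:obs} deals with simple modules, small characteristic and examples.

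\subsection{General notation}
We write $\mN=\{0,1,2,\ldots\}$. Modules over the algebras $R^\Lambda_\beta$ are finite-dimensional left modules, and $[M]$ is the class of $M$ in the ungraded Grothendieck group. The weight of a word $\bi=(i_1,\ldots,i_n)\in I^n$ is $\wt(\bi)=\sum_t\alpha_{i_t}$, and $\hght(\wt(\bi))=n$. Concatenation of words is denoted by juxtaposition. If $g$ is a Laurent series in $u^{-1}$, then $\Res_u g$ is its coefficient of $u^{-1}$.

\section{RoCK blocks}\label{sec:rock}

Let $\Phi_{\mathrm{fin}}$ be the set of positive roots in the span of $\{\alpha_j\mid j\in J\}$. The positive roots of $\mathfrak g$ fall into three sets:
\begin{gather*}
\Phi_>=\{\alpha+k\delta\mid\alpha\in\Phi_{\mathrm{fin}},\,k\ge0\},\qquad \Phi_0=\{k\delta\mid k\ge1\},\\
\Phi_<=\{k\delta-\alpha\mid\alpha\in\Phi_{\mathrm{fin}},\,k\ge1\}.
\end{gather*}
Definition~\ref{def:rock} says that $V_{\Lambda-\beta}\neq0$ and $V_{\Lambda-\beta+\gamma}=0$ for all $\gamma\in\Phi_<$. This is Webster's condition for one particular Weyl chamber; see~\cite{We,LQ} for the comparison with the abacus definition in~\cite{Ly1}. If $\mu$ is a weight of $V$, then so is $\mu-\delta$, whereas $\mu+k\delta$ is not a weight for large $k$ \cite[\S12.6]{Kac}. This gives the decomposition $\beta=\omega+d\delta$. It also shows that if $\omega+d\delta$ is RoCK, then so is $\omega+m\delta$ for $0\le m\le d$.

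\begin{lem}\label{lem:exist}
Every weight $\mu$ of $V$ is conjugate under the Weyl group to $\Lambda-\beta$ for some RoCK element $\beta$.
\end{lem}

\begin{proof}
Let $t_\xi$ be the translation in the Weyl group by an element $\xi\in\sum_{j\in J}\mZ\alpha_j$. For $\alpha\in\Phi_{\mathrm{fin}}$ and $k\ge1$ we have
\[
t_\xi(\mu)+k\delta-\alpha=t_\xi\big(\mu-\alpha+(k-(\alpha,\xi))\delta\big).
\]
If all $(\alpha_j,\xi)$ with $j\in J$ are sufficiently negative, none of these is a weight.
\end{proof}

Let $Q_\ge$ and $Q_\le$ be the monoids generated by $\Phi_>\cup\Phi_0$ and by $\Phi_<\cup\Phi_0$ respectively. If $\theta=\sum_i n_i\alpha_i$, then
\begin{equation}\label{eq:cones}
\theta\in Q_\ge\ \Rightarrow\ n_j\ge n_0\ \ (j\in J),\qquad
\theta\in Q_\le\ \Rightarrow\ n_j\le n_0\ \ (j\in J).
\end{equation}
Denote by $E_i,F_i$ the Chevalley generators of $\mathfrak g$ and by $U^+$ the subalgebra of $U(\mathfrak g)$ generated by the $E_i$.

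\begin{lem}\label{lem:PBW}
Suppose that $\beta$ is RoCK. Let $\mu=\Lambda-\beta$, and let $x\in U^+$ have weight $\theta$.
\begin{enumerate}[(i)]
\item If $xV_\mu\ne0$, then $\theta\in Q_\ge$.
\item If $r\delta-\theta\in Q_+$ and $xV_{\mu+r\delta-\theta}\ne0$, then $\theta\in Q_\le$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $x$ in a PBW basis in which the root vectors for $\Phi_>$ stand on the left and those for $\Phi_<$ on the right. A monomial involving a root in $\Phi_<$ annihilates $V_\mu$, which proves (i).

In (ii), consider a monomial whose leftmost factor has weight $\alpha+k\delta\in\Phi_>$. Since $r\delta-\theta\in Q_+$, we have $k<r$. This factor is applied to a vector of weight $\mu+(r-k)\delta-\alpha$, and such a vector is zero. Hence only monomials without roots in $\Phi_>$ can act non-trivially.
\end{proof}

For $j\in J$, write $\bl^j=(l_1,\ldots,l_e)$ and set
\[
p_j=F_{l_e}\cdots F_{l_1},\qquad q_j=E_{l_1}\cdots E_{l_e}.
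\]

\begin{lem}\label{lem:heis}
For $j,k\in J$ there is an integer $\kappa_{jk}=\pm\ell(\alpha_j,\alpha_k)$ such that $q_jp_k-p_kq_j$ acts on $V_{\Lambda-\beta}$ as $\kappa_{jk}$ whenever $\beta+\delta$ is RoCK.
\end{lem}

\begin{proof}
Consider the iterated commutators
\[
p'_j=[F_{l_e},[\ldots,[F_{l_2},F_{l_1}]\ldots]],\qquad q'_j=[[\ldots[E_{l_1},E_{l_2}],\ldots],E_{l_e}].
\]
Every non-empty proper initial segment of $\bl^j$ has as its weight a real root, the longest one having weight $\delta-\alpha_j$. In the loop realisation of $\mathfrak g$ we therefore have $p'_j=\pm h_j\ot t^{-1}$ and $q'_j=\pm h_j\ot t$, where $h_j$ is the $j$-th simple coroot of $\mathfrak{sl}_e$. So $[q'_j,p'_k]$ acts on $V$ as a scalar $\pm\ell(\alpha_j,\alpha_k)$.

Since $l_1=0$, the difference $p'_j-p_j$ is a combination of monomials whose rightmost factor is some $F_i$ with $i\in J$. Likewise, $q'_j-q_j$ is a combination of monomials whose leftmost factor is some $E_i$ with $i\in J$. Put $\mu=\Lambda-\beta$. By hypothesis $V_{\mu-\alpha_i}=V_{\mu+\delta-\alpha_i}=0$ for $i\in J$. Hence $p_k=p'_k$ on $V_\mu$ and $V_{\mu+\delta}$, and $q_j=q'_j$ on $V_{\mu-\delta}$ and $V_\mu$.
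\end{proof}

\section{KLR algebras}\label{sec:klr}

\subsection{Induction, restriction and traces}
We use the presentation of the KLR algebra $R_\beta$ in~\cite{BK} and~\cite[\S3.1]{Ev}, with generators $e(\bi)$, $y_t$ and $\psi_t$. Its quotient $R^\Lambda_\beta$ is defined by the relations $y_1^{(\Lambda,\alpha_{i_1})}e(\bi)=0$. Recall that $\psi_te(\bi)=e(s_t\bi)\psi_t$, and that
\begin{equation}\label{eq:psisq}
\psi_t^2e(\bi)=\pm(y_t-y_{t+1})^{-(\alpha_{i_t},\alpha_{i_{t+1}})}e(\bi)\qquad\text{if }i_t\ne i_{t+1}.
\end{equation}
Concatenation of words gives non-unital homomorphisms $R^\Lambda_\beta\ot R_\theta\to R^\Lambda_{\beta+\theta}$, which we suppress from the notation.

Let $e(\beta,i)$ be the sum of all $e(\bi\, i)$ with $\wt(\bi)=\beta$. Define functors between $R^\Lambda_\beta$-modules and $R^\Lambda_{\beta+\alpha_i}$-modules by
\[
F_iM=R^\Lambda_{\beta+\alpha_i}e(\beta,i)\ot_{R^\Lambda_\beta}M,\qquad E_iN=e(\beta,i)N.
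\]

\begin{thm}[Kang--Kashiwara~\cite{KK}]\label{thm:KK}
The functors $E_i$ and $F_i$ are exact. The direct sum over $\beta$ of the complexified Grothendieck groups of the algebras $R^\Lambda_\beta$ can be identified with $V$ in such a way that the summand indexed by $\beta$ is $V_{\Lambda-\beta}$ and the functors $E_i,F_i$ induce the Chevalley generators.
\end{thm}

For $n=\hght(\beta)$ and $i\in I$, consider the series
\begin{equation}\label{eq:P}
P_{\beta,i}(u)=u^{-(\Lambda,\alpha_i)}\sum_{\wt(\bk)=\beta}\ \prod_{t=1}^n(u-y_t)^{(\alpha_i,\alpha_{k_t})}e(\bk),
\end{equation}
expanded in powers of $u^{-1}$. Its coefficients are central in $R^\Lambda_\beta$, and its leading coefficient is $1$.

\begin{thm}[\cite{Kas}, {\cite[Appendix A]{SVV}}]\label{thm:trace}
There is a homomorphism of $(R^\Lambda_\beta,R^\Lambda_\beta)$-bimodules
\[
\tr_i\colon e(\beta,i)R^\Lambda_{\beta+\alpha_i}e(\beta,i)\to R^\Lambda_\beta
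\]
such that $\tr_i(y_{n+1}^ke(\beta,i))=\Res_u\big(u^kP_{\beta,i}(u)\big)$ for all $k\ge0$.
\end{thm}

Up to a non-zero scalar, $\tr_i$ is the counit of Kashiwara's adjunction between $E_i$ and $F_i$. In diagrammatic terms, it closes up the last strand, and the formula is the usual evaluation of a dotted bubble by bubble slides.

\subsection{The semicuspidal quotient}
Call a word $\bk$ of weight $r\delta$ \emph{separated} if $\wt(\bk')\in Q_\le$ and $\wt(\bk'')\in Q_\ge$ whenever $\bk=\bk'\bk''$. The \emph{semicuspidal algebra} $\hat C_r$ is the quotient of $R_{r\delta}$ by the ideal generated by the $e(\bk)$ with $\bk$ not separated. Let
\[
\gamma_r=\sum_{j_1,\ldots,j_r\in J}e(\bl^{j_1}\cdots\bl^{j_r})\in\hat C_r.
\]

A separated word of weight $\delta$ consists of $0$, followed by a shuffle of $(1,\ldots,j-1)$ and $(e-1,\ldots,j+1)$, followed by $j$, for some $j\in J$. No letter of one of the shuffled sequences is joined to a letter of the other in the Dynkin diagram. By~\eqref{eq:psisq}, such a word $\bk$ therefore satisfies
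\begin{equation}\label{eq:conj}
e(\bk)\in R_\delta\, e(\bl^j)R_\delta .
\end{equation}

The wreath product relations in the next theorem were obtained by Evseev~\cite[Theorem 6.14]{Ev}. The complete presentation was found independently by Kleshchev and Muth~\cite{KM}; see also~\cite{EK}.

\begin{thm}\label{thm:KM}
There are graded algebra isomorphisms $H_r\to\gamma_r\hat C_r\gamma_r$, $r\ge 1$, that are compatible with concatenation. For $r=1$ the isomorphism satisfies
\[
\veps_j\mapsto e(\bl^j),\qquad z\mapsto y_1\gamma_1,\qquad c\mapsto(y_e-y_1)\gamma_1 .
\]
If $\Char\kk=0$ or $\Char\kk>r$, then $\hat C_r\gamma_r\hat C_r=\hat C_r$.
\end{thm}

Our signs in $Z$ are those of~\cite[Lemma 5.5]{Ev}; they differ from the usual ones by a rescaling of the basis. The overall sign of $\Delta$ in~\eqref{eq:affrel} is immaterial, since it changes when every $s_t$ is replaced by $-s_t$.

\subsection{Outline of the proofs}
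From now on $\omega+d\delta$ is RoCK and the notation is that of \S\ref{subsec:main}. For $m+r\le d$, write
\[
B_{m,r}=f_r\big(A_{m+r}/A_{m+r}f_{r+1}A_{m+r}\big)f_r .
\]
In Section~\ref{sec:surj} we construct a surjection $\Omega_m\ot H_r\to B_{m,r}$, and in Section~\ref{sec:dim} we compute $\dim B_{m,r}$. In Section~\ref{sec:chi} we prove that $\chi$ vanishes in $B_{m,1}$. It follows that $W_r(\Omega_m)$ maps onto $B_{m,r}$, and an evident spanning set of $W_r(\Omega_m)$ turns out to have the right size. Theorem~\ref{thm:main3} is then deduced by testing the cokernel of $\Phi$ against the simple modules of each layer.

\section{Surjectivity}\label{sec:surj}

\begin{lem}\label{lem:words}
Suppose that $0\le m\le d$ and $e(\bi\bk)\ne0$ in $A_m$. Then $\wt(\bk)\in Q_\ge$. If $\wt(\bk)=r\delta$, then $\bk$ is separated.
\end{lem}

\begin{proof}
For a word $\bk=(k_1,\ldots,k_n)$, put $E_{\bk}=E_{k_1}\cdots E_{k_n}$. The module $E_{\bk}A_m$ is non-zero, and so is its class in $V$. Lemma~\ref{lem:PBW}(i) gives the first assertion. If $\wt(\bk)=r\delta$ and $\bk=\bk'\bk''$, then $E_{\bk'}E_{\bk''}[A_m]\ne0$. Parts (i) and (ii) of the same lemma give $\wt(\bk'')\in Q_\ge$ and $\wt(\bk')\in Q_\le$ respectively.
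\end{proof}

Thus the concatenation map $A_m\ot R_{r\delta}\to A_{m+r}$ factors through $A_m\ot\hat C_r$. By Theorem~\ref{thm:KM}, it restricts to a unital graded homomorphism
\begin{equation}\label{eq:hom}
A_m\ot H_r\to f_rA_{m+r}f_r ,
\end{equation}
which sends $f_t\ot1$ to $f_{t+r}$. We denote its image by $A_mH_r$.

\begin{prop}\label{prop:mackey}
Let $m+r\le d$.
\begin{enumerate}[(i)]
\item The map~\eqref{eq:hom} induces a surjection $\Omega_m\ot H_r\to B_{m,r}$.
\item If $m<d$, then $f_1A_{m+1}f_1=A_mZ[z]+A_msA_m$, where $s=0$ if $m=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=\hght(\omega+m\delta)$, and divide the $n+re$ strands into consecutive segments $X_0,X_1,\ldots,X_r$ of lengths $n,e,\ldots,e$. By the basis theorem for KLR algebras (see~\cite[Proposition 3.7]{Ev}), the space $f_rA_{m+r}f_r$ is spanned by elements
\begin{equation}\label{eq:term}
f_r\,x\,\psi_we(\bi)\,x'f_r .
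\end{equation}
Here $x,x'$ lie in the image of $R_{\omega+m\delta}\ot R_\delta^{\ot r}$, and both $w$ and $w^{-1}$ are increasing on each segment. In a non-zero term, $e(\bi)$ and $e(w\bi)$ are non-zero, and each of $\bi$ and $w\bi$ has weights $\omega+m\delta,\delta,\ldots,\delta$ on the segments. Applying Lemma~\ref{lem:words} to $A_{m+1},\ldots,A_{m+r}$, we see that the subwords of $\bi$ and $w\bi$ on $X_1,\ldots,X_r$ are separated.

If $w(X_0)=X_0$, then $w$ fixes $X_0$ pointwise and~\eqref{eq:term} lies in $A_mH_r$. Suppose that $w(X_0)\ne X_0$. The strands that leave $X_0$ form a final segment of $X_0$. Their weight $\theta$ lies in $Q_\ge$ by Lemma~\ref{lem:words}. The strands that enter $X_0$ have the same total weight $\theta$, and they form initial segments of $X_1,\ldots,X_r$. Each non-empty one of these initial segments contains the letter $0$, and it misses some letter in $J$ unless it is the whole segment. By~\eqref{eq:cones}, each $X_t$ with $t\ge1$ therefore enters $X_0$ either completely or not at all.

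Since $w^{-1}$ is increasing on $X_0$, the subword of $w\bi$ on $X_0$ ends with a separated word of weight $\delta$. Hence $w\bi$ ends with $r+1$ such words, and $e(w\bi)\in A_{m+r}f_{r+1}A_{m+r}$ by~\eqref{eq:conj}. So the term~\eqref{eq:term} vanishes in $B_{m,r}$. As~\eqref{eq:hom} maps $f_1\ot1$ to $f_{r+1}$, part (i) follows.

Now let $r=1$. The argument above shows that the only $w\ne1$ that contributes is the permutation which exchanges $X_1$ with the last $e$ points of $X_0$, and that it contributes only if $m\ge1$. By~\eqref{eq:conj}, the corresponding terms lie in $A_mH_2A_m$, where $H_2$ acts on the last $2e$ strands. The relations of $H_2$ give
\[
H_2=H_1\ot H_1+(H_1\ot1)s_1(H_1\ot1).
\]
The image of $H_1\ot1$ is contained in that of $A_m$, and (ii) follows.
\end{proof}

\section{The dimension of $B_{m,r}$}\label{sec:dim}

For $j\in J$, let $\sF_j$ and $\sE_j$ be the composite functors $F_{l_e}\cdots F_{l_1}$ and $E_{l_1}\cdots E_{l_e}$, where $\bl^j=(l_1,\ldots,l_e)$. They are exact, and they induce $p_j$ and $q_j$ on $V$. Put $\sF=\bigoplus_j\sF_j$ and $\sE=\bigoplus_j\sE_j$. For an $A_m$-module $M$ we have
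\[
\sF^rM=A_{m+r}f_r\ot_{A_m}M,\qquad \sE^rM=f_rM .
\]

\begin{lem}\label{lem:K0}
If $0\le m<d$ and $M$ is an $A_m$-module, then
\begin{align*}
[\sE_j\sF_kM]&=[\sF_k\sE_jM]+\ell\,|(\alpha_j,\alpha_k)|\,[M]\qquad(j,k\in J),\\
[\sE\sF M]&=[\sF\sE M]+\ell\dim Z\cdot[M].
\end{align*}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:heis} first to $[A_0]$. Since $\sE_jA_0=0$, we find that $\kappa_{jk}[A_0]$ is the class of a module. Hence $\kappa_{jk}\ge0$, and the first identity follows for all $m$. To get the second, sum over $j,k$ and note that $\sum_{j,k\in J}|(\alpha_j,\alpha_k)|=4e-6$.
\end{proof}

\begin{prop}\label{prop:dim}
Let $m+r\le d$. Then
\begin{equation}\label{eq:ideal}
A_{m+r}f_{r+1}A_{m+r}f_r=A_{m+r}f_{r+1}A_m,
\end{equation}
and $B_{m,r}=f_rA_{m+r}f_r\ot_{A_m}\Omega_m$. Moreover,
\begin{align*}
\dim B_{m,r}&=r!\,(\ell\dim Z)^r\dim\Omega_m,\\
\dim\veps_jB_{m,1}\veps_j&=2\ell\dim\Omega_m\qquad(m<d,\ j\in J).
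\end{align*}
\end{prop}

\begin{proof}
We have $\sE\Omega_m=0$. By Lemma~\ref{lem:K0} and induction,
\[
[\sE\sF^t\Omega_m]=t\,\ell\dim Z\cdot[\sF^{t-1}\Omega_m]\qquad(1\le t\le r).
\]
Consequently $[\sE^r\sF^r\Omega_m]=r!\,(\ell\dim Z)^r[\Omega_m]$ and $\sE^{r+1}\sF^r\Omega_m=0$.

The last equality says that $f_{r+1}$ annihilates the module
\[
\sF^r\Omega_m=A_{m+r}f_r/A_{m+r}f_{r+1}A_m .
\]
Then so does the ideal generated by $f_{r+1}$. This gives the inclusion $\subset$ in~\eqref{eq:ideal}, and the other inclusion is clear. Therefore $B_{m,r}=\sE^r\sF^r\Omega_m$. In particular, $\veps_jB_{m,1}\veps_j=\sE_j\sF_j\Omega_m$, which has class $2\ell[\Omega_m]$.
\end{proof}

\section{The cyclotomic relation}\label{sec:chi}

Fix $m<d$ and $j\in J$. Put $\beta=\omega+m\delta$, and abbreviate $P_i=P_{\beta,i}$ for $i\in I$. Since $\sum_{i\in I}(\alpha_i,\alpha_k)=0$ for every $k$, formulas~\eqref{eq:P} and~\eqref{eq:pi} give
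\begin{equation}\label{eq:Pids}
\prod_{i\in I}P_i(u)=u^{-\ell},\qquad
S_j(u):=-\frac{P_j'(u)}{P_j(u)}=\sum_{k\ge0}\pi_{j,k}u^{-k-1}.
\end{equation}

\begin{lem}\label{lem:poly}
For $i\in J$, the series $P_i(u)$ is a polynomial in $u$.
\end{lem}

\begin{proof}
Since $\beta+\delta$ is RoCK, $\Lambda-\beta-\alpha_i$ is not a weight of $V$. Hence $R^\Lambda_{\beta+\alpha_i}=0$, and $\Res_u(u^kP_i(u))=0$ for all $k\ge0$ by Theorem~\ref{thm:trace}.
\end{proof}

Write $\bl^j=(l_1,\ldots,l_e)$. Composing the maps of Theorem~\ref{thm:trace}, we obtain a homomorphism of $(A_m,A_m)$-bimodules
\[
T_j=\tr_{l_1}\circ\cdots\circ\tr_{l_e}\colon\ \veps_jA_{m+1}\veps_j\to A_m .
\]

\begin{prop}\label{prop:residue}
If $g_0,g_1$ are polynomials with coefficients in $A_m$, then
\[
T_j\big((g_0(z)+g_1(z)c)\veps_j\big)=\Res_u\ u^{-\ell}\big(g_1(u)-g_0(u)S_j(u)\big).
\]
\end{prop}

\begin{proof}
Each $i\in I$ occurs once in $\bl^j$. Let $x_i$ be the generator $y_t$ on the strand of $\bl^j$ that carries the letter $i$. Then $z=x_0$ and $c=x_j-x_0$, so we have to evaluate $T_j$ on $g(x_0,x_j)\veps_j$, where
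\[
g(v,u)=g_0(v)+g_1(v)(u-v).
\]

We remove the strands one at a time, starting from the right. When the strand $i$ is removed, the series in Theorem~\ref{thm:trace} acts on the remaining idempotent as
\[
P_i(u)\prod_k(u-x_k)^{(\alpha_i,\alpha_k)},
\]
where $k$ runs over the letters preceding $i$ in $\bl^j$. The map $\tr_i$ is linear over $A_m$ and over the variables $x_k$ of those letters.

For $i=j$, the product over $k$ is $(u-x_{j-1})^{-1}(u-x_{j+1})^{-1}$, with indices taken modulo $e$; this is also correct for $e=2$. By Lemma~\ref{lem:poly}, $G(u)=g(x_0,u)P_j(u)$ is a polynomial in $u$. The first step therefore produces the polynomial
\begin{equation}\label{eq:divdiff}
\Res_u\frac{G(u)}{(u-x_{j-1})(u-x_{j+1})},
\end{equation}
that is, the divided difference of $G$ at $x_{j-1}$ and $x_{j+1}$.

A letter $i\ne0,j$ is preceded by exactly one of its neighbours, say $i'$: we have $i'=i-1$ if $i<j$ and $i'=i+1$ if $i>j$. As $P_i$ is a polynomial, removing the strand $i$ multiplies the current polynomial by $P_i(x_i)$ and then substitutes $x_{i'}$ for $x_i$. After all these steps, every variable has been replaced by $x_0$. In particular, \eqref{eq:divdiff} has become $G'(x_0)=g_1(x_0)P_j(x_0)+g_0(x_0)P_j'(x_0)$.

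Removing the strand $0$ now gives
\[
\Res_u\ \big(g_1(u)P_j(u)+g_0(u)P_j'(u)\big)\prod_{i\ne j}P_i(u).
\]
By~\eqref{eq:Pids}, this is the required expression.
\end{proof}

\begin{prop}\label{prop:chi}
The image of $\chi$ in $B_{m,1}$ is zero.
\end{prop}

\begin{proof}
It is enough to show that $\chi\veps_j$ maps to zero for each $j\in J$. Let $Y=\veps_jB_{m,1}\veps_j$. By Proposition~\ref{prop:dim}, we have $Y=\veps_jA_{m+1}\veps_j\ot_{A_m}\Omega_m$. Hence $T_j$ induces a homomorphism of $(\Omega_m,\Omega_m)$-bimodules $T\colon Y\to\Omega_m$.

Consider the $2\ell$ elements $z^k\veps_j$ and $cz^k\veps_j$ of $Y$, where $0\le k<\ell$. They commute with the image of $\Omega_m$. Using $c^2=0$ and Proposition~\ref{prop:residue}, we get
\[
T(z^k\cdot cz^{k'}\veps_j)=\delta_{k+k',\ell-1},\qquad T(cz^k\cdot cz^{k'}\veps_j)=0.
\]
Thus the Gram matrix of these elements for the pairing $(x,x')\mapsto T(xx')$ has block form
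\[
\begin{pmatrix}*&K\\K&0\end{pmatrix},
\]
where $K$ is a permutation matrix. This matrix is invertible over $\Omega_m$, so the $2\ell$ elements are linearly independent over $\Omega_m$. Since $\dim Y=2\ell\dim\Omega_m$, they form a basis. It follows that an element of $Y$ is zero as soon as it is orthogonal to all of them.

Let $N(u)=\sum_{k<\ell}\pi_{j,k}u^{\ell-1-k}$ be the polynomial part of $u^\ell S_j(u)$, so that $\chi\veps_j=(z^\ell+N(z)c)\veps_j$. For $0\le k<\ell$, we have
\begin{align*}
T(\chi\cdot cz^k\veps_j)&=\Res_u u^k=0,\\
T(\chi\cdot z^k\veps_j)&=\Res_u\ u^{k-\ell}\big(N(u)-u^\ell S_j(u)\big)=0 .
\end{align*}
The second residue vanishes because the series involves only powers $u^a$ with $a\le-2$. Hence $\chi\veps_j=0$ in $Y$.
\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The case $r=0$ is trivial, so let $r\ge1$. Concatenation with $\gamma_{r-1}$ maps $f_1A_{m+1}f_1$ to $f_rA_{m+r}f_r$ and sends $f_2$ to $f_{r+1}$. It therefore induces a homomorphism $B_{m,1}\to B_{m,r}$, which takes $\chi$ to $\chi_1$. By Propositions~\ref{prop:mackey}(i) and~\ref{prop:chi}, we obtain a graded surjection
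\begin{equation}\label{eq:final}
W_r(\Omega_m)\to B_{m,r}.
\end{equation}

Filter $\Omega_m\ot H_r$ by total degree in $z_1,\ldots,z_r$. By~\eqref{eq:affrel}, the associated graded algebra is $\Omega_m\ot(Z[z]\wr\fS_r)$. Conjugating $\chi_1$ by elements of $\fS_r$, we see that the defining ideal of $W_r(\Omega_m)$ contains an element with leading term $z_t^\ell$ for each $t=1,\ldots,r$. Hence the monomials in the statement of the theorem span $W_r(\Omega_m)$ over $\Omega_m$. There are $r!\,(\ell\dim Z)^r$ of them. By Proposition~\ref{prop:dim}, they form a basis and~\eqref{eq:final} is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Since $f_{d+1}=0$ in $A_d$ and $\Omega_0=A_0$, the first assertion is the case $(m,r)=(0,d)$ of Theorem~\ref{thm:main2}. The unital homomorphism $A_0\ot\hat C_d\to C$ sends $1\ot\gamma_d$ to $f_d$. If $\Char\kk=0$ or $\Char\kk>d$, Theorem~\ref{thm:KM} shows that $Cf_dC=C$. So $C$ is graded Morita equivalent to $f_dCf_d=f_dA_df_d$.
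\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The element $s$ has degree $0$ and commutes with $A_{m-1}$, and $Z[z]$ commutes with $A_m$. Hence $\Phi$ is a well-defined graded bimodule homomorphism. Its target is $\sE\sF A_m$, and the first summand of its source is $\sF\sE A_m$. By Lemma~\ref{lem:K0}, the source and the target have equal dimensions. It remains to prove that the cokernel $L$ of $\Phi$ is zero. As $L$ is a finite-dimensional right $A_m$-module, it suffices to show that $L\ot_{A_m}M=0$ for every simple $A_m$-module $M$.

Let $r$ be maximal with $f_rM\ne0$, and choose $0\ne v\in f_rM$. By Proposition~\ref{prop:mackey}(ii), $L$ is spanned by the images of the elements $ax=xa$ with $a\in A_m$ and $x\in Z[z]$. Since $M=A_mv$, the left $A_m$-module $L\ot_{A_m}M$ is generated by the elements
\[
x\ot v=xf_r\ot v\qquad(x\in Z[z]),
\]
where $f_r$ is the idempotent of $A_m$. The element $xf_r$ lies in $f_{r+1}A_{m+1}f_{r+1}$. By Theorem~\ref{thm:main2} and~\eqref{eq:ideal}, applied to the pair $(m-r,r+1)$, we can write $xf_r=x'+x''$, where
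\[
x'\in\sum A_{m-r}\,z_1^{a_1}\cdots z_{r+1}^{a_{r+1}}Z^{\ot(r+1)}g,\qquad
x''\in f_1A_{m+1}f_{r+2}A_{m-r}.
\]
The sum is over $0\le a_t<\ell$ and $g\in\fS_{r+1}$. The idempotent $f_{r+2}$ of $A_{m+1}$ is the image of $f_{r+1}\in A_m$, and $f_{r+1}M=0$. Therefore $x''\ot v=0$.

We claim that $x'$ lies in the image of $\Phi$. Consider a monomial $z_1^{a_1}\cdots z_{r+1}^{a_{r+1}}bg\in H_{r+1}$ with $b\in Z^{\ot(r+1)}$ a pure tensor. If $g\in\fS_r$, it lies in $H_r\ot Z[z]_{<\ell}$. Otherwise $g=g's_rg''$ with $g',g''\in\fS_r$, and we move the factors in position $r+1$ to the right past $g's_r$. By~\eqref{eq:affrel}, each correction term lies in $H_r\ot Z[z]$ and has degree less than $a_{r+1}$ in $z_{r+1}$. In both cases the monomial belongs to
\[
H_r\ot Z[z]_{<\ell}+H_rs_rH_r
\]
(the second summand is absent for $r=0$). The image of $A_{m-r}\ot H_r$ is contained in that of $A_m$, and $s_r$ maps to $f_{r+1}s$. This proves the claim. Hence $x\ot v=0$ in $L\ot_{A_m}M$ for all $x\in Z[z]$, as required.
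\end{proof}

\section{Consequences and examples}\label{sec:obs}

\subsection{Simple modules and Cartan invariants}
Denote by $\nu(A)$ the number of isomorphism classes of simple modules of an algebra $A$. The degree zero component of $H_r$ is $H_r^0=\kk^J\wr\fS_r$. Put $n_r=\nu(H_r^0)$. This is the number of $(e-1)$-tuples of partitions of total size $r$, where the partitions are required to be $p$-restricted if $\Char\kk=p>0$.

\begin{cor}\label{cor:simples}
\begin{enumerate}[(i)]
\item The simple $A_d$-modules are parameterised by the triples $(r,L,L')$, where $0\le r\le d$, $L$ is a simple $\Omega_{d-r}$-module and $L'$ is a simple $H_r^0$-module. The numbers $\nu(\Omega_m)$ are determined by the equations
\[
\dim V_{\Lambda-\omega-m\delta}=\sum_{r=0}^m n_r\,\nu(\Omega_{m-r})\qquad(0\le m\le d).
\]
\item The whole block $A_d$ is Morita equivalent to $W_d(A_0)$ if and only if
\[
\dim V_{\Lambda-\omega-d\delta}=n_d\dim V_{\Lambda-\omega}.
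\]
\item The submatrix of the graded Cartan matrix of $A_d$ indexed by the triples with $r=d$ is the Kronecker product of the graded Cartan matrices of $A_0$ and $(Z[z]/(z^\ell))\wr\fS_d$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $H_r$ is nonnegatively graded, and $\chi_1\in\Omega_m\ot(H_r)_{>0}$. Hence there is a split surjection $W_r(\Omega_m)\to\Omega_m\ot H_r^0$. Its kernel is nilpotent: a product of $N$ elements of the kernel lies in the image of $\Omega_m\ot(H_r)_{\ge N}$, and this image is zero for large $N$ because $\Omega_m$ and $W_r(\Omega_m)$ are finite-dimensional. So the two algebras have the same simple modules. As $\kk$ is a splitting field for $H_r^0$, these are the outer tensor products of simple modules.

By the standard properties of idempotent truncation, the simple $B_{m,r}$-modules correspond to the simple $A_{m+r}$-modules that are annihilated by $f_{r+1}$ but not by $f_r$. Together with Theorems~\ref{thm:main2} and~\ref{thm:KK}, this gives (i). The algebras $A_d$ and $f_dA_df_d$ are Morita equivalent if and only if they have equally many simple modules, which gives (ii).

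For (iii), filter $W_d(A_0)$ by degree in $z_1,\ldots,z_d$. By Theorem~\ref{thm:main2}, the associated graded algebra is $A_0\ot((Z[z]/(z^\ell))\wr\fS_d)$. The subalgebra $A_0\ot H_d^0$ lies in filtration degree $0$ and contains a complete set of homogeneous primitive idempotents for both algebras. Hence the graded Cartan matrices agree.
\end{proof}

\subsection{The core truncation in small characteristic}
The algebras $R^\Lambda_\beta$ and $\hat C_d$ are defined over $\mZ$ by the same presentations, and $R^\Lambda_{\beta,\mZ}$ is a free $\mZ$-module~\cite{Li}. We indicate the ground ring by a subscript. Since $C=C_\mZ\ot\kk$, the following result determines $C$ over every field in terms of the core block and the semicuspidal algebra.

\begin{prop}\label{prop:integral}
The algebra $C_\mZ$ is isomorphic to the image of $A_{0,\mZ}\ot\hat C_{d,\mZ}$ in the quotient of $A_{0,\mQ}\ot\hat C_{d,\mQ}$ by the ideal generated by $\chi_1$.
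\end{prop}

\begin{proof}
By freeness, Lemma~\ref{lem:words} holds over $\mZ$. Thus we have a homomorphism $A_{0,\mZ}\ot\hat C_{d,\mZ}\to C_\mZ$. To see that it is surjective, argue as in Proposition~\ref{prop:mackey} with two segments, of weights $\omega$ and $d\delta$. In a non-zero term with $w\ne1$, the strands leaving the first segment have a weight $\theta\in Q_\ge$. Those entering it form an initial segment of a separated word, so $\theta\in Q_\le$. By~\eqref{eq:cones}, $\theta=k\delta$ with $k\ge1$. This is impossible because $\Lambda-\omega+k\delta$ is not a weight.

Over $\mQ$, the idempotent $1\ot\gamma_d$ generates $A_{0,\mQ}\ot\hat C_{d,\mQ}$ as an ideal. Every ideal is therefore generated by its truncation by $1\ot\gamma_d$. By Theorem~\ref{thm:main1}, the kernel of $A_{0,\mQ}\ot\hat C_{d,\mQ}\to C_\mQ$ is generated by $\chi_1$. As $C_\mZ$ embeds in $C_\mQ$, the result follows.
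\end{proof}

\subsection{Two examples}
Take $e=\ell=2$ and $d=1$, so that $Z=\kk[c]/(c^2)$. Write $\Lambda_0,\Lambda_1$ for the fundamental weights. In both examples $\Lambda-\omega-\alpha_1$ is not a weight, so $\omega+\delta$ is RoCK. The examples show that the lower terms of $\chi$ cannot be omitted. Recall that commutative algebras are Morita equivalent only if they are isomorphic.

\begin{exam}\label{ex:1}
Let $\Char\kk\ne2$, $\Lambda=2\Lambda_0$ and $\omega=\alpha_0+2\alpha_1$. The only non-zero idempotent $e(\bi)$ in $A_0$ is $e(011)$. Put $x=y_1$. Then $x^2=0$, and $(y_2-x)^2=0$ by~\eqref{eq:psisq}. The algebra $A_0$ is the algebra of $2\times2$ matrices over $\kk[x]/(x^2)$, and $y_2+y_3=2x$ in it. Hence $\pi_{1,0}=-2$, $\pi_{1,1}=-2x$ and
\[
\chi=z^2-2cz-2xc=(z-c)^2-2xc .
\]
Setting $v=z-c$, we see that $f_1A_1f_1$ is Morita equivalent to
\[
\kk[x,c,v]/(x^2,\ c^2,\ v^2-2xc).
\]
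In this algebra, the linear forms in $x,c,v$ with square zero are the multiples of $x$ and the multiples of $c$, so they span a plane. In $\kk[x,c,z]/(x^2,c^2,z^2)$ they span a space of dimension $3$. Each of the two algebras is the graded algebra associated with its own radical filtration, so they are not isomorphic. Thus $f_1A_1f_1$ is not Morita equivalent to $A_0\ot Z[z]/(z^2)$.
\end{exam}

\begin{exam}\label{ex:2}
Let $\Char\kk=2$, $\Lambda=\Lambda_0+\Lambda_1$ and $\omega=\alpha_1$. Here $A_0=\kk$, $\pi_{1,0}=-1$ and $\pi_{1,1}=0$. Therefore
\[
f_1A_1f_1\cong\kk[c,z]/(c^2,\ z^2-cz).
\]
We have $z^2\ne0$ in this algebra, while every element of the radical of $\kk[c,z]/(c^2,z^2)$ has square zero. So the relation $z^\ell=0$ can give the wrong algebra even when the core block is simple.
\end{exam}

\end{document}
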